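\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CO}{\mathcal{O}}

\title{$SU(n)$ Casson invariants of fibered knots\\ and the Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $SU(n)$ Casson invariants of a fibered knot are Lefschetz numbers on moduli spaces of stable bundles of rank $n$ and degree $d$. They are given by universal polynomials in the coefficients of the Conway polynomial. Boden and Nicas computed the part of highest weight of these polynomials, and conjectured that there is no other part when $d=1$. We prove this conjecture in every rank, and show that all the coefficients are strictly positive integers. The proof derives two bilinear identities from the Atiyah--Bott recursion and solves them in the dispersionless limit. A family of Lax operators then gives the invariants in arbitrary degree, and shows that terms of lower weight are absent only for $d\equiv\pm1$ mod $n$. As an application, we obtain a product formula for the total Betti number of the moduli space of degree one, and for every column sum of its Hodge diamond.
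\end{abstract}

\section{Introduction}
The $SU(n)$ Casson invariants of a knot count, with signs, the representations of the knot group in $SU(n)$ with a prescribed holonomy along the longitude. They were introduced by Frohman \cite{Frohman}, and developed further in \cite{FN,Boden}. For fibered knots they have a simple definition. Let $K$ be a fibered knot in a closed oriented 3-manifold, with a fiber $\Sigma$ of genus $g\geq1$ and a monodromy $\varphi$. For coprime integers $n\geq1$ and $d$, let $\CR_{n,d}$ be the space of conjugacy classes of representations $\pi_1(\Sigma)\to SU(n)$ sending the boundary loop to $e^{2i\pi d/n}$. This closed manifold is also the moduli space of stable bundles of rank $n$ with a fixed determinant of degree $d$ on a curve of genus $g$ \cite{NS}. The invariant is the Lefschetz number
\begin{equation}
\lambda_{n,d}(K)=\sum_j(-1)^j\tr\left(\varphi^\ast|H^j(\CR_{n,d},\Q)\right).
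\end{equation}

Frohman showed that this number is determined by the Alexander polynomial, which we write as
\begin{equation}\label{def_F}
\Delta(X)=X^{-g}\det\left(1-X\varphi^\ast|H^1(\Sigma)\right)=F(y)=\sum_{k=0}^ga_ky^k,\qquad y=X-2+X^{-1}.
\end{equation}
Up to a sign, $\nabla(s)=F(s^2)$ is the Conway polynomial of $K$. Boden and Nicas \cite{BN} expressed the invariants in the form
\begin{equation}
\lambda_{n,d}(K)=P_{n,d}(a_0,a_1,\dots,a_{n-1}),
\end{equation}
where $P_{n,d}$ is a homogeneous polynomial of degree $n-1$ which depends neither on the knot nor on its genus. If $a_k$ is given the weight $k$, the monomials of $P_{n,d}$ have weight at most $n-1$. The part of weight $n-1$, denoted $\nu_n$, is independent of $d$, and it was computed for all $n$ in \cite{BN} by means of integral equations (see also \cite{Nicas}).

The knowledge of $\nu_n$ does not yet give the invariants, because of the terms of lower weight. On the basis of calculations in low rank, Boden and Nicas conjectured that these terms cancel in degree one, i.e.\ that $P_{n,1}=\nu_n$. The cancellation is not visible in the known formula for $P_{n,1}$, which is the limit of an alternating sum of $2^{n-1}$ terms, each with a pole of order $2n-2$. The same formula hides a second property observed in low rank, namely the positivity of the coefficients. In this paper, both properties are established for all $n$.

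\paragraph{Main results}
Introduce the power series
\begin{equation}\label{def_M}
M(R)=a_0\exp\left(\sum_{k>0}\binom{2k}{k}f_kR^k\right),\qquad\text{with}\quad\log\frac{F(y)}{a_0}=\sum_{k>0}f_ky^k.
\end{equation}
We prove the following three statements.
\begin{itemize}
\item[\textbf{A.}] \emph{The Boden--Nicas conjecture holds in every rank:}
\begin{equation}\label{main}
P_{n,\pm1}=\nu_n=\frac1{n^2a_0}\,[R^{n-1}]\,M(R)^n.
\end{equation}
\item[\textbf{B.}] \emph{Every monomial $a_{k_1}\cdots a_{k_{n-1}}$ with $k_i\geq0$ and $k_1+\dots+k_{n-1}=n-1$ enters $P_{n,1}$ with a strictly positive integer coefficient.}
\item[\textbf{C.}] \emph{For $n\geq3$ and $0<d<n$ coprime to $n$, the coefficient of $a_0^{n-2}a_{n-2}$ in $P_{n,d}$ is}
\begin{equation}\label{sublead}
\frac{(d-1)(n-d-1)}{n(n-1)}\binom{2n-4}{n-2}.
\end{equation}
\emph{In particular, $P_{n,d}=\nu_n$ if and only if $d\equiv\pm1$ mod $n$.}
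\end{itemize}
The second equality in \eqref{main} is a form of the evaluation of $\nu_n$ due to \cite{BN}, which we recover along the way. The new statement is the first equality. The first polynomials read
\begin{align}\label{table}
\begin{split}
&P_{2,1}=a_1,\qquad P_{3,1}=a_1^2+2a_0a_2,\qquad P_{4,1}=a_1^3+7a_0a_1a_2+5a_0^2a_3,\\
&P_{5,1}=a_1^4+16a_0a_1^2a_2+11a_0^2a_2^2+26a_0^2a_1a_3+14a_0^3a_4.
\end{split}
\end{align}

Statement A also has a consequence in algebraic geometry. The Hodge numbers $h^{i,j}$ of the moduli spaces are known through recursions and alternating sums \cite{EK,LS}. For $n,g\geq2$, we show that their sums along the columns of the Hodge diamond factorize,
\begin{equation}\label{Hodge}
\sum_{i-j=r}h^{i,j}(\CR_{n,1})=\frac{2g}{n(n-1)}\binom{(2g-1)n}{n-2}\binom{2(n-1)(g-1)}{(n-1)(g-1)+r}.
\end{equation}

\paragraph{Bilinear identities and the limit $t\to1$}
The Lefschetz number is the value at $t=1$ of a polynomial which records the cohomological degree. We collect these polynomials, for all ranks, into the wave function of a soliton solution of a discrete Lax equation. The wave function has no limit at $t=1$, but it obeys two bilinear identities, and their quotient involves only ratios that remain finite. In the limit, this quotient gives the equation of a hyperelliptic curve, from which \eqref{main} follows. Positivity is obtained by extending the resulting generating function to a solution of the dispersionless Toda equation, whose expansion involves no subtraction.

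\paragraph{Outline}
Section \ref{sec:AB} recalls the Atiyah--Bott recursion and the construction of the universal polynomials. Statement A is proved in Section \ref{sec:one}. Statement B and the formula \eqref{Hodge} are derived in Section \ref{sec:analysis}. Section \ref{sec:Lax} deals with arbitrary degrees and contains the proof of statement C. Some open questions are listed in Section \ref{sec:disc}. The Lax equation and the bilinear identities are proved in Appendix \ref{app:bilin}, and a convergence argument needed in Section \ref{sec:Lax} is given in Appendix \ref{app:dress}.

\paragraph{Notations}
We set $q=t^2$ and $D=z\partial_z$, and we write $[z^n]h$ for the coefficient of $z^n$ in $h$. All series in $z$ are formal. Statements about their poles or residues in another variable are understood order by order in $z$.

\section{Lefschetz polynomials and the Atiyah--Bott recursion}\label{sec:AB}
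This section collects the known results on which the paper relies. For coprime $n$ and $d$, we use the centered Lefschetz polynomial
\begin{equation}
\ell_{n,d}(t)=t^{-(n^2-1)(g-1)}\sum_j(-t)^j\tr\left(\varphi^\ast|H^j(\CR_{n,d},\Q)\right),\qquad \lambda_{n,d}(K)=\ell_{n,d}(1).
\end{equation}

\paragraph{The recursion}
For $m\geq1$, let
\begin{equation}\label{def_p}
p_m=\frac{t^{m^2}\prod_{j=1}^m\Delta(t^{2j-1})}{(1-q^m)\prod_{j=1}^{m-1}(1-q^j)^2}.
\end{equation}
Laurent series $Z_{n,d}$ in $t$ are defined for all $n\geq1$ and $d\in\Z$, coprime or not, by
\begin{equation}\label{AB}
p_n=\sum q^{\sum_{i<j}(d_in_j-d_jn_i)}\,Z_{n_1,d_1}\cdots Z_{n_k,d_k}.
\end{equation}
The sum runs over the decompositions $(n,d)=\sum_{i=1}^k(n_i,d_i)$ with $n_i\geq1$ and $d_1/n_1>\dots>d_k/n_k$. This is the recursion of Harder--Narasimhan and Atiyah--Bott \cite{HN,AB}, with the series of rank $n$ divided by $t^{(g-1)n^2}$. Its extension to Lefschetz polynomials \cite{Frohman,BN} states that
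\begin{equation}\label{Frohman}
Z_{n,d}=p_1\,\ell_{n,d}\qquad\text{when $n$ and $d$ are coprime.}
\end{equation}

\paragraph{Zagier's solution}
The recursion was inverted by Zagier for an arbitrary sequence $p_m$ \cite{Zagier}. With $\langle x\rangle=1+\lfloor x\rfloor-x$, the result is a sum over the compositions of $n$,
\begin{equation}\label{Zagier}
Z_{n,d}=\sum_{n_1+\dots+n_k=n}(-1)^{k-1}p_{n_1}\cdots p_{n_k}\prod_{i=1}^{k-1}\frac{q^{(n_i+n_{i+1})\langle(n_1+\dots+n_i)d/n\rangle}}{1-q^{n_i+n_{i+1}}},
\end{equation}
in which the total power of $q$ in each numerator is an integer. For $d=1$, set $m_i=n-n_1-\dots-n_i$. This power is then $\sum_i(m_{i-1}-m_{i+1})m_i/n=n-n_1$, so that
\begin{equation}\label{Zagier1}
Z_{n,1}=\sum_{n_1+\dots+n_k=n}p_{n_1}\prod_{i=2}^k\frac{p_{n_i}}{q^{n_{i-1}}-q^{-n_i}}.
\end{equation}

\paragraph{Universal polynomials}
From now on, $a_0,\dots,a_g$ are indeterminates, with $g$ arbitrarily large, and $\K=\Q(a_0,\dots,a_g)$. We take \eqref{Frohman} and \eqref{Zagier} as the definition of $\ell_{n,d}$. It is a homogeneous polynomial of degree $n-1$ in the $a_k$. Its coefficients are rational functions of $t$ whose expansions belong to $\Z((t))$.

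These coefficients are in fact Laurent polynomials. Indeed, any product $F(y)=\prod_{i=1}^g(y+m_i)$ with non-zero integers $m_i$ comes from a fibered knot: take the open book of a boundary connected sum of punctured tori with monodromies of traces $2-m_i$. Such products are Zariski dense in the hyperplane $a_g=1$. Hence each coefficient of $\ell_{n,d}$ is a $\Q$-linear combination of finitely many Lefschetz polynomials of actual knots. We conclude that
\begin{equation}\label{integrality}
\ell_{n,d}\in\Z[a_0,\dots,a_g][t^{\pm1}],\qquad P_{n,d}=\ell_{n,d}(1)\in\Z[a_0,\dots,a_g].
\end{equation}
Since $g$ enters \eqref{def_p} only through $\Delta$, these definitions are compatible for different values of $g$.

After division by $p_1$, the denominator of each term of \eqref{Zagier} vanishes to order $2n-2$ at $t=1$, while each factor $a_k$ comes with a zero of order $2k$. Thus $P_{n,d}$ has weight at most $n-1$, and its part $\nu_n$ of weight $n-1$ does not depend on $d$. Finally, complex conjugation of representations gives $P_{n,-d}=P_{n,d}$.

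\section{Invariants in degree one}\label{sec:one}
In this section, we consider the generating function
\begin{equation}\label{def_rho}
\rho(z)=\sum_{n\geq1}\rho_nz^n,\qquad\rho_n=n\,a_0P_{n,1},
\end{equation}
and show that it obeys the equation $\rho=zM(\rho)$. Note that $\rho_1=a_0$.

\subsection{Wave function}
As in \cite{BN}, the first step is to turn Zagier's sum into a linear equation for a generating function. Let $r_m(z)$ be the sum of the terms of $\sum_nZ_{n,1}z^n$ for which $n_1=m$ in \eqref{Zagier1}. It is divisible by $z^m$, and we define the wave function
\begin{equation}\label{def_psi}
\psi(X|z)=1+\sum_{m\geq1}\frac{r_m(z)}{X-q^{-m}}\ \in\ \K(t,X)[[z]].
\end{equation}
Removing the first part of a composition in \eqref{Zagier1} gives $r_m=z^mp_m\psi(q^m|z)$, that is
\begin{equation}\label{soliton}
\Res_{X=q^{-m}}\psi(X|z)=z^mp_m\,\psi(q^m|z),\qquad m\geq1.
\end{equation}

Conditions of this type characterize the wave functions of solitons \cite{Date}. The usual uniqueness argument, given in Appendix \ref{app:bilin}, produces the Lax equation
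\begin{equation}\label{Lax}
(1+X)\psi(X|z)=X\psi(X|qz)+U(z)\psi(X|q^{-1}z),
\end{equation}
with the potential
\begin{equation}\label{def_U}
U(z)=\frac{\psi(0|z)}{\psi(0|q^{-1}z)}=1+t\Delta(t)\sum_{n\geq1}\frac{1-q^n}{1-q}\,\ell_{n,1}(t)\,z^n.
\end{equation}
By \eqref{integrality}, the potential is regular at $t=1$, where it takes the value $1+\rho(z)$.

\subsection{Bilinear identities}
The wave function obeys two quadratic relations, in the spirit of the bilinear identities of soliton theory \cite{JM,UT}. The first one involves a shift of $z$,
\begin{equation}\label{bilin1}
X\psi(X|qz)\psi(X^{-1}|z)-\psi(X|z)\psi(X^{-1}|qz)=(X-1)\psi(0|z).
\end{equation}
The second one involves a shift of $X$, and depends on the specific form \eqref{def_p} of the coefficients $p_m$. Let
\begin{equation}
\sigma(X)=\frac{tX\Delta(tX)}{(1-X)(1-qX)}.
\end{equation}
The identity states that all the poles at $X\neq0,\infty$ cancel in the combination
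\begin{equation}\label{bilin2}
W=\psi(X|z)\psi(q^{-1}X^{-1}|z)-qz\,\sigma(X)\,\psi(qX|z)\psi(X^{-1}|z)\ \in\ \K(t)[X^{\pm1}][[z]].
\end{equation}
Both identities are proved in Appendix \ref{app:bilin}. Their quotient depends only on the ratios
\begin{equation}
\Lambda(X|z)=\frac{\psi(X|qz)}{\psi(X|z)},\qquad\eta(X|z)=\frac{\psi(X|z)}{\psi(qX|z)}.
\end{equation}
Indeed, after factoring out $\psi(X|z)\psi(X^{-1}|z)$ in both equations, we find
\begin{equation}\label{quotient}
\frac{X-1}{X\Lambda(X|z)-\Lambda(X^{-1}|z)}\left(\eta(q^{-1}X^{-1}|z)-\frac{qz\,\sigma(X)}{\eta(X|z)}\right)=\frac{W}{\psi(0|z)}.
\end{equation}
At each order in $z$, the right-hand side is still a Laurent polynomial in $X$.

\subsection{Dispersionless limit}
To take the limit $t\to1$, we work in the ring $\CO\subset\K(t,X)$ generated by $X^{\pm1}$, the fractions $(X-q^j)^{-1}$ with $j\in\Z$, and the elements of $\K(t)$ regular at $t=1$. This ring is stable under $X\to q^{\pm1}X$ and $X\to X^{-1}$. Setting $t=1$ defines a homomorphism $h\mapsto h_0$ from $\CO$ to $\K[X^{\pm1},(X-1)^{-1}]$. We need two properties.
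\begin{itemize}
\item[(i)] For $h\in\CO$, the quotient $(h(qX)-h(X))/(q-1)$ belongs to $\CO$, and its value at $t=1$ is $X\partial_Xh_0$. This holds for the generators, and it is preserved by sums and products.
\item[(ii)] If $h\in\CO$ is a Laurent polynomial in $X$, then so is $h_0$. Indeed, the denominators allowed in $\CO$ are monic in $X$, so Euclidean division shows that the coefficients of $h$ are regular at $t=1$.
\end{itemize}

\paragraph{Limit of $\Lambda$}
The Lax equation takes the Riccati form
\begin{equation}\label{Riccati}
X\Lambda(X|z)+\frac{U(z)}{\Lambda(X|q^{-1}z)}=1+X.
\end{equation}
At order $z^n$, it expresses $(X-q^{-n})[z^n]\Lambda$ as a polynomial in $q^{-1}$, the coefficients of $U$, and the previous coefficients of $\Lambda$. By induction, $\Lambda\in1+z\CO[[z]]$. At $t=1$ the equation becomes quadratic, and its root with constant term $1$ is
\begin{equation}
\Lambda_0=\frac{1+X+(X-1)S}{2X},\qquad S=\sqrt{1-\frac{4\rho(z)}{y}}\ \in\ 1+z\K[y^{-1}][[z]].
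\end{equation}
We deduce that
\begin{equation}\label{Lambda0}
X\Lambda_0(X|z)-\Lambda_0(X^{-1}|z)=(X-1)S,\qquad X\partial_X\log\Lambda_0=\frac{1-S}{2S}.
\end{equation}
For the second formula, apply $X\partial_X$ to \eqref{Riccati} at $t=1$, and use $X\Lambda_0-(1+\rho)/\Lambda_0=(X-1)S$.

\paragraph{Limit of $\eta$}
By the definition of $\Lambda$, we have $[z^n]\log\psi=(q^n-1)^{-1}[z^n]\log\Lambda$. Property (i) then shows that $[z^n]\log\eta$ belongs to $\CO$, with the value $-n^{-1}X\partial_X[z^n]\log\Lambda_0$ at $t=1$. Therefore $\eta\in1+z\CO[[z]]$, and
\begin{equation}\label{eta0}
D\log\eta_0=\frac12\left(1-\frac1S\right),\qquad\eta_0\in1+zy^{-1}\K[y^{-1}][[z]].
\end{equation}

\paragraph{Spectral curve}
We can now set $t=1$ in \eqref{quotient}. Since $\sigma_0=F(y)/y$, the left-hand side becomes the first of the two series
\begin{equation}\label{def_ET}
E=\frac1S\left(\eta_0-\frac{zF(y)}{y\,\eta_0}\right),\qquad T=\eta_0+\frac{zF(y)}{y\,\eta_0}.
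\end{equation}
Their coefficients are Laurent polynomials in $y$ of degree at most $g-1$. By property (ii), those of $E$ have no pole at $X=1$, so they contain no negative power of $y$. On the other hand, \eqref{eta0} gives $2DT=T-E$, i.e.
\begin{equation}
(1-2n)\,[z^n]T=[z^n]E.
\end{equation}
Thus $E$ and $T$ are both polynomials in $y$ with coefficients in $\K[[z]]$, and both are equal to $1$ modulo $z$. Eliminating $\eta_0$ from \eqref{def_ET}, we obtain
\begin{equation}\label{curve}
yT^2-(y-4\rho)E^2=4zF(y).
\end{equation}

\paragraph{Solution}
The series $S$, $\eta_0$, $E$ and $T$ all belong to $\K[[z]]((y^{-1}))$. Since $\rho\neq0$, the substitution
\begin{equation}
y=\rho\,(v+2+v^{-1}),\qquad y^{-1}=\frac{v}{\rho\,(1+v)^2},
\end{equation}
defines a homomorphism from this ring to $\K((z))((v))$. It sends $S$ to $(1-v)/(1+v)$, and the relation $2\eta_0=T+SE$ becomes
\begin{equation}
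Q(v):=\frac{(1+v)T+(1-v)E}{2}=(1+v)\,\eta_0.
\end{equation}
The first expression shows that $Q$ is a Laurent polynomial in $v$ with coefficients in $\K[[z]]$, equal to $1$ modulo $z$. The second shows that $Q$ is a power series in $v$ with constant term $1$. Hence $Q\in1+zv\,\K[[z]][v]$.

Since $T$ and $E$ are invariant under $v\to v^{-1}$, and $y-4\rho=\rho(1-v)^2/v$, the equation \eqref{curve} takes the factorized form
\begin{equation}
\frac{F\big(\rho\,(v+2+v^{-1})\big)}{a_0}=\frac{\rho}{a_0z}\,Q(v)\,Q(v^{-1}).
\end{equation}
We take the logarithm in $\K[v^{\pm1}][[z]]$ and extract the constant term in $v$. The two factors $Q$ do not contribute, and $[v^0](v+2+v^{-1})^k=\binom{2k}{k}$. With the definition \eqref{def_M}, the result is
\begin{equation}\label{functional}
\rho=zM(\rho).
\end{equation}
Lagrange inversion gives $\rho_n=n^{-1}[R^{n-1}]M(R)^n$, which is the formula \eqref{main} for $P_{n,1}$. As $f_k$ is homogeneous of weight $k$, this expression is homogeneous of weight $n-1$, and so $P_{n,1}=\nu_n$. This proves statement A.

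\section{Analysis of the universal polynomials}\label{sec:analysis}
\subsection{Positivity}
The formula \eqref{main} does not display the positivity of $P_{n,1}$, since the $f_k$ contain terms of both signs. We will extend $\rho(z)$ to a solution $R(s,z)$ of the dispersionless Toda equation. The extension is defined by hodograph equations, a standard device for dispersionless hierarchies \cite{TT,Takasaki}.

\paragraph{Hodograph equations}
Let $f(x)=\log(\nabla(x)/a_0)=\sum_kf_kx^{2k}$ and $\xi=v+b+R/v$. The coefficients $[v^j]f(\xi)$, computed term by term, are formal power series in $b$ and $R$, and $[v^{-1}]f(\xi)$ is divisible by $R$. By the formal implicit function theorem, the equations
\begin{equation}\label{hodograph}
R=a_0z\exp\left([v^0]f(\xi)\right),\qquad b=s+[v^{-1}]f(\xi)
\end{equation}
have a unique solution $R,b\in\K[[s,z]]$ without constant terms. At $z=0$, we find $b=s$ and $R/z=\nabla(s)$. At $s=0$, the pair $(R,b)=(\rho,0)$ is a solution, because $f$ is even and $\rho$ obeys \eqref{functional}. Thus $R(0,z)=\rho(z)$.

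Set $\alpha=[v^0]f'(\xi)$ and $\beta=[v^1]f'(\xi)$. The symmetry $v\to R/v$ gives $[v^{-1}]f'(\xi)=R\beta$. With $\gamma=1-R\beta$, the differentials of \eqref{hodograph} are
\begin{equation}
\frac{dz}{z}=\gamma\,\frac{dR}{R}-\alpha\,db,\qquad ds=\gamma\,db-\alpha\,dR.
\end{equation}
The determinant $\gamma^2-\alpha^2R$ of this linear system is invertible, and we find
\begin{equation}
\frac{DR}{R}=\partial_sb=\frac{\gamma}{\gamma^2-\alpha^2R},\qquad Db=\partial_sR=\frac{\alpha R}{\gamma^2-\alpha^2R}.
\end{equation}
Eliminating $b$ gives the dispersionless Toda equation $D^2\log R=\partial_s^2R$.

\paragraph{A recursion without subtraction}
Write $R=\sum_{n\geq1}R_n(s)z^n$. We integrate the Toda equation twice, using the value of $R/z$ at $z=0$, and obtain
\begin{equation}\label{positive}
\sum_{n\geq1}R_n(s)z^n=z\,\nabla(s)\exp\left(\sum_{n\geq1}\frac{z^n}{n^2}R_n''(s)\right),\qquad R_n(0)=n\,a_0P_{n,1}.
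\end{equation}
By induction, each $R_n$ is a polynomial in $s$ and the $a_k$ with non-negative coefficients. Together with \eqref{integrality}, this shows that the coefficients of $P_{n,1}$ are non-negative integers.

To see that none of them vanishes, we keep only the linear term of the exponential at each step. Coefficient by coefficient, $R_n$ is then bounded from below by
\begin{equation}
\frac1{(n-1)!^2}\left(\nabla(s)\,\partial_s^2\right)^{n-1}\nabla(s).
\end{equation}
Let $k_1\geq\dots\geq k_{n-1}\geq k_n=0$ have sum $n-1$, and choose the term $a_{k_i}s^{2k_i}$ in the $i$-th factor $\nabla$ from the right. For $j\leq n-1$ we have $k_1+\dots+k_j\geq j$, so the $j$-th operator $\partial_s^2$ acts on a power of $s$ of degree at least two. The outcome is a positive multiple of $a_0a_{k_1}\cdots a_{k_{n-1}}$, with no power of $s$ left. This proves statement B.

\paragraph{Remark}
Suppose that a fibered knot has $a_k\geq0$ for all $k$, and $a_1>0$. Then $\lambda_{n,1}(K)\geq a_1^{n-1}>0$, and the monodromy has a fixed point on $\CR_{n,1}$ for every $n$. The knot group therefore has, in every rank, an irreducible $SU(n)$ representation sending the longitude to $e^{2i\pi/n}$.

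\subsection{Hodge numbers}
Consider first $F(y)=(1+y)^g$, which corresponds to the connected sum of $g$ trefoils. Setting $R=u(1+u)$, we have the factorization
\begin{equation}
1+R(v+2+v^{-1})=(1+u+uv)(1+u+uv^{-1}),
\end{equation}
and so $M(R)=(1+u)^{2g}$. For $n\geq2$, Lagrange inversion applied to $u=R/(1+u)$ gives
\begin{equation}\label{trefoils}
P_{n,1}=\frac1{n^2}[R^{n-1}](1+u)^{2gn}=\frac{2g}{n(n-1)}\binom{(2g-1)n}{n-2}.
\end{equation}

Earl and Kirwan \cite{EK} proved that the Hodge polynomials of the moduli spaces obey the Atiyah--Bott recursion. In our notation, their result reads, for $g\geq2$,
\begin{equation}
\sum_{i,j}h^{i,j}(\CR_{n,d})\,t^{i+j}x^{i-j}=t^{(n^2-1)(g-1)}\ell_{n,d}(t)\quad\text{for}\quad F(y)=(y+m)^g,\quad m=x+2+x^{-1}.
\end{equation}
Here $a_k=\binom gkm^{g-k}$. By statement A, every monomial of $P_{n,1}$ carries the same power $m^{(n-1)(g-1)}$. The value at $t=1$ is therefore the product of this power and the number \eqref{trefoils}. Extracting the coefficient of $x^r$ gives \eqref{Hodge}.

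In particular, the largest value of $|i-j|$ with $h^{i,j}\neq0$ is $(n-1)(g-1)$, and the total Betti number is
\begin{equation}
\dim H^\ast(\CR_{n,1},\Q)=4^{(n-1)(g-1)}\,\frac{2g}{n(n-1)}\binom{(2g-1)n}{n-2}.
\end{equation}
For $g=2$, we recover the known values $8$ in rank two and $96$ in rank three.

\section{Lax operators and arbitrary degrees}\label{sec:Lax}
In this section, we attach a Lax operator to every irrational slope, and obtain the polynomials $P_{n,d}$ by varying this slope. The operator is built by dressing, as in the Toda hierarchy \cite{UT}. The formulation of the Harder--Narasimhan recursion as a factorization in a quantum torus is standard \cite{Reineke,KS}, and the jumps of our operator have the same form as those of the framed BPS indices of \cite{GMN}.

\subsection{Dressing and wall-crossing}
\paragraph{Quantum torus}
Consider symbols $e_{m,\delta}$, with rank $m\in\Z_{\geq0}$ and $\delta\in\frac12\Z$, multiplied according to
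\begin{equation}
e_{m,\delta}\,e_{m',\delta'}=q^{m'\delta-m\delta'}e_{m+m',\delta+\delta'}.
\end{equation}
We fix an arbitrarily large $N$ and discard all the terms of rank $m>N$. Define
\begin{equation}
A_\mu=1+\sum_{d/n=\mu}Z_{n,d}\,e_{n,d},\qquad B=1+\sum_{n\geq1}\sum_{d\in\Z}p_n\,e_{n,d},\qquad H=e_{0,1/2}+e_{0,-1/2}.
\end{equation}
The recursion \eqref{AB} says that $B$ is the product of all the $A_\mu$, ordered by decreasing slope $\mu$. Moreover, multiplying $\sum_de_{n,d}$ by $H$ on either side gives $(t^n+t^{-n})\sum_de_{n,d+1/2}$, so
\begin{equation}\label{commute}
HB=BH.
\end{equation}

\paragraph{Lax operators}
For an irrational number $\theta$, write $B=A_+A_-$, where $A_+$ contains the slopes $\mu>\theta$ and $A_-$ the slopes $\mu<\theta$. As shown in Appendix \ref{app:dress}, the relation \eqref{commute} implies that the two dressings of $H$ coincide,
\begin{equation}\label{dressing}
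L_\theta=A_+^{-1}HA_+=A_-HA_-^{-1}.
\end{equation}
In rank $m\geq1$, the first expression contains only terms with $\delta>m\theta-\frac12$, and the second only terms with $\delta<m\theta+\frac12$. Since $\delta\in\Z+\frac12$, a single term remains in each rank,
\begin{equation}
L_\theta=H+\sum_{m\geq1}c_m(\theta)\,e_{m,\lfloor m\theta\rfloor+1/2}.
\end{equation}

\paragraph{Crossing a wall}
Let $\mu=d/n$ be in lowest terms, and let $\mu^\pm$ denote irrational numbers just above and just below $\mu$. The definition \eqref{dressing} gives $L_{\mu^+}=A_\mu L_{\mu^-}A_\mu^{-1}$. The element $A_\mu$ is a series $A(\zeta)$ in $\zeta=e_{n,d}$, and
\begin{equation}\label{conj}
A_\mu\,e_{m,\delta}\,A_\mu^{-1}=\frac{A(\zeta)}{A(q^\kappa\zeta)}\,e_{m,\delta},\qquad\kappa=2n(\delta-\mu m).
\end{equation}
This conjugation preserves the grading by $\delta-\mu m$. The component of $L_{\mu^+}$ of degree $-\frac12$ is $e_{0,-1/2}$ alone, while that of $L_{\mu^-}$ also contains the terms of rank $n,2n,\dots$. Comparing the two components, we find
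\begin{equation}\label{def_G}
G(\zeta):=1+\sum_{k\geq1}t^{-kn}c_{kn}(\mu^-)\,\zeta^k=\frac{A(q^{-n}\zeta)}{A(\zeta)}.
\end{equation}
The first order of this relation recovers the invariants,
\begin{equation}\label{cP}
c_n(\mu^-)=(t^{-n}-t^n)Z_{n,d}\ \xrightarrow[t\to1]{}\ n\,a_0P_{n,d}.
\end{equation}

\paragraph{Classical limit}
The coefficient $c_m(\theta)$ is constant for $0<\theta<1/m$. By \eqref{cP}, it is regular at $t=1$ in this range, with the value $\rho_m$. Regularity is preserved across each wall, since \eqref{def_G} gives
\begin{equation}
[\zeta^k]\log\frac{A(\zeta)}{A(q^\kappa\zeta)}=\frac{1-q^{\kappa k}}{q^{-nk}-1}\,[\zeta^k]\log G(\zeta).
\end{equation}
This formula also shows that the factor in \eqref{conj} tends to $G^{\kappa/n}$.

We now set $t=1$. The symbols $e_{m,\delta}$ become commuting monomials $z^mw^\delta$, and we arrive at the following rule. Start at a small slope $\theta>0$ from
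\begin{equation}
L_\theta(z,w)=w^{-1/2}+w^{1/2}\big(1+\rho(z)\big).
\end{equation}
Cross the rational slopes $\mu=d/n$ in increasing order, applying at each of them the substitution
\begin{equation}\label{rule}
L_{\mu^+}(z,w)=L_{\mu^-}(zG^{-2\mu},wG^2),\qquad G=1+\sum_{k\geq1}c_{kn}(\mu^-)\,(z^nw^d)^k.
\end{equation}
Together with \eqref{cP} and \eqref{functional}, this rule determines all the polynomials $P_{n,d}$, with no further limit to take.

\subsection{Terms of lower weight}
The rule \eqref{rule} expresses $c_m(\theta)$ as a polynomial in $\rho_1,\dots,\rho_m$, in which the indices of each monomial add up to $m$. Consider a wall $0<\mu<1$. If $m\mu$ is an integer, then $c_m$ is unchanged, since $w^{-1/2}G+w^{1/2}$ is sent to $w^{-1/2}+w^{1/2}G$. Otherwise, its jump is at least quadratic in the $\rho_j$. The linear part of $c_m$ thus remains equal to $\rho_m$, and for $m\mu\notin\Z$ we have
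\begin{equation}\label{jump}
c_m(\mu^+)-c_m(\mu^-)=\big(1-2\{m\mu\}\big)\sum_{\substack{0<j<m\\ j\mu\in\Z}}\rho_j\,\rho_{m-j}+\dots,
\end{equation}
where $\{\cdot\}$ is the fractional part and the dots stand for products of at least three factors.

Now let $n\geq3$, and let $0<d<n$ be coprime to $n$. We look for the monomial $a_0^{n-1}a_{n-2}$ in $c_n((d/n)^-)=n\,a_0P_{n,d}$. By statement A, $\rho_j$ is homogeneous of weight $j-1$, so a product of $k$ factors in $c_n$ has weight $n-k$. Our monomial has weight $n-2$ and contains $a_{n-2}$, so it can only come from $\rho_1\rho_{n-1}$. By \eqref{main}, its coefficient in this product is $\binom{2n-4}{n-2}$.

According to \eqref{jump}, the product $\rho_1\rho_{n-1}$ is created only at the walls $\mu=i/(n-1)$, where $\{n\mu\}=\mu$. Such a wall lies below $d/n$ exactly when $i\leq d-1$. The coefficient of $\rho_1\rho_{n-1}$ in $n\,a_0P_{n,d}$ is therefore
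\begin{equation}
\sum_{i=1}^{d-1}\left(1-\frac{2i}{n-1}\right)=\frac{(d-1)(n-d-1)}{n-1}.
\end{equation}
This gives \eqref{sublead}, which is non-zero for $1<d<n-1$. Combined with statement A, it proves statement C.

\paragraph{Example}
The first case with $d\not\equiv\pm1$ is $(n,d)=(5,2)$. Only the walls $\mu=\frac14$ and $\mu=\frac13$ contribute, and they give $5a_0P_{5,2}=\rho_5+\frac12\rho_1\rho_4-\frac13\rho_2\rho_3$. Using \eqref{table}, we find
\begin{equation}
P_{5,2}=P_{5,1}+2a_0^2\,(a_1a_2+a_0a_3).
\end{equation}

\section{Discussion}\label{sec:disc}
We have shown that the $SU(n)$ Casson invariants of degree $\pm1$ of a fibered knot are generated by the solution of the equation $\rho=zM(\rho)$. This proves the Boden--Nicas conjecture, and the Toda recursion \eqref{positive} gives the positivity of the coefficients. The other degrees follow from the substitutions \eqref{rule}, and they always contain terms of lower weight.

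Our positivity argument is limited to $d\equiv\pm1$. The coefficient \eqref{sublead} and the polynomial $P_{5,2}$ suggest that all the $P_{n,d}$ have non-negative coefficients, but the jumps \eqref{jump} have both signs and we have not proved it. Equations of the form \eqref{positive} also govern weighted Hurwitz numbers in genus zero \cite{GH}, with the Conway polynomial playing here the role of the weight function. A geometric link between these branched covers and the fixed points of the monodromy might give a proof of positivity valid in every degree.

A second question concerns other compact groups. The work of Rozansky and Witten \cite{RW} suggests that Casson-type invariants are related to characteristic numbers of a hyperk\"ahler manifold whose quaternionic dimension is the rank of the group. This agrees with the weight $n-1$ found here. It would be interesting to determine, for each simple group, the holonomies along the longitude for which no term of lower weight appears.

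\appendix

\section{Proof of the Lax equation and of the bilinear identities}\label{app:bilin}
\paragraph{Lax equation}
Define $U(z)$ by the first expression in \eqref{def_U}, and consider
\begin{equation}
h(X)=(1+X^{-1})\psi(X|z)-\psi(X|qz)-U(z)X^{-1}\psi(X|q^{-1}z).
\end{equation}
This series vanishes at $X=\infty$, and the choice of $U$ removes its pole at $X=0$. Its only possible poles are thus simple poles at $X=q^{-m}$ with $m\geq1$. By \eqref{soliton}, each of its three terms obeys the condition
\begin{equation}\label{cond_h}
\Res_{X=q^{-m}}h(X)=(qz)^mp_m\,h(q^m).
\end{equation}
For the first term, this follows from $1+q^m=q^m(1+q^{-m})$. For the third, it follows from $q^m(z/q)^m=(qz)^mq^{-m}$.

Suppose that $h\neq0$. By \eqref{cond_h}, its lowest non-zero coefficient in $z$ is a rational function of $X$ with no pole. It also vanishes at infinity, which is a contradiction. Hence $h=0$, which is \eqref{Lax}.

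Finally, $\psi(X|z)=1+X^{-1}\sum_nZ_{n,1}z^n+O(X^{-2})$ at infinity. The coefficient of $X^{-1}$ in $h$ then gives $U=1+\sum_n(1-q^n)Z_{n,1}z^n$. Since $Z_{n,1}=p_1\ell_{n,1}$ and $p_1=t\Delta(t)/(1-q)$, this is the second expression in \eqref{def_U}.

\paragraph{First identity}
Replacing $X$ with $X^{-1}$ in \eqref{Lax} gives
\begin{equation}
(1+X)\psi(X^{-1}|z)=\psi(X^{-1}|qz)+XU(z)\psi(X^{-1}|q^{-1}z).
\end{equation}
We multiply this equation by $\psi(X|z)$, multiply \eqref{Lax} by $\psi(X^{-1}|z)$, and subtract. If $\Omega(z)$ denotes the left-hand side of \eqref{bilin1}, the result is $\Omega(z)=U(z)\Omega(q^{-1}z)$. By \eqref{def_U}, the power series $\Omega(z)/\psi(0|z)$ is invariant under $z\to qz$. It is therefore equal to its constant term $X-1$.

\paragraph{Second identity}
The symmetry $\Delta(X)=\Delta(X^{-1})$ and the definition \eqref{def_p} imply
\begin{equation}\label{prop_sigma}
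\sigma(q^{-1}X^{-1})=\sigma(X),\qquad\sigma(q^m)=\frac{p_{m+1}}{p_m}\quad(m\geq1),\qquad\Res_{X=q^{-1}}\sigma(X)=q^{-1}p_1.
\end{equation}
The series $W$ is invariant under $X\to q^{-1}X^{-1}$, and its poles at $X\neq0,\infty$ can only lie at integer powers of $q$. It is thus enough to examine the points $X=q^{-m-1}$ with $m\geq0$, where each of the two products in \eqref{bilin2} has at most a simple pole.

By \eqref{soliton}, the residue of the first product is
\begin{equation}\label{res1}
z^{m+1}p_{m+1}\,\psi(q^{m+1}|z)\,\psi(q^m|z).
\end{equation}
For $m\geq1$, the pole of the second product comes from $\psi(qX|z)$, and the residue is
\begin{equation}
qz\,\sigma(q^m)\cdot q^{-1}z^mp_m\,\psi(q^m|z)\cdot\psi(q^{m+1}|z).
\end{equation}
For $m=0$, the pole comes from $\sigma$, and the residue is $zp_1\psi(1|z)\psi(q|z)$. By \eqref{prop_sigma}, we recover \eqref{res1} in both cases, and the poles cancel in $W$.

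\section{Equality of the two dressings}\label{app:dress}
The product $A_+A_-$ involves infinite sums, so the equality \eqref{dressing} needs some care. Let $L_+=A_+^{-1}HA_+$ and $L_-=A_-HA_-^{-1}$. In each rank, $\delta$ is bounded from below in $A_+$ and from above in $A_-$, so every coefficient of $L_\pm$ is a finite sum. By \eqref{commute},
\begin{equation}\label{triple}
(A_+L_+)A_-=HB=BH=A_+(L_-A_-).
\end{equation}

We argue by induction on the rank, starting from the common term $H$ of rank zero. Assume that $L_+$ and $L_-$ agree in all ranks $j<n$. They then have finitely many terms in these ranks. Apart from the component of rank $n$ of $L_\pm$, the rank $n$ part of each side of \eqref{triple} is a sum of the same products $e_{i,\delta}\,e_{j,\delta'}\,e_{k,\delta''}$ with $j<n$, taken from $A_+$, $L_\pm$ and $A_-$ respectively. It remains to check that this sum does not depend on the bracketing.

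Fix the ranks $i,j,k$, the value of $\delta'$, and the sum $\delta+\delta''$. If $i=0$ or $k=0$, there is at most one term. Otherwise, $\delta$ is bounded from below, and the product carries a power of $q$ with exponent $(i+2j+k)\delta$ plus a constant. The coefficients of $A_\pm$ have $t$-adic valuations bounded from below, because $Z_{n,d}$ depends only on $d$ mod $n$ and the exponents in \eqref{AB} are non-negative. The terms of the sum therefore tend to zero $t$-adically, and the bracketing is irrelevant. These sums cancel between the two sides of \eqref{triple}, which leaves $L_+=L_-$ in rank $n$.

\end{document}
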